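\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}

\title{Sparse integer programs with bounded subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integer programs whose coefficient matrix has all subdeterminants at most a constant $\Delta$ in absolute value are conjectured to be solvable in polynomial time. We prove this conjecture, for every $\Delta$, for matrices with a bounded number of nonzeros in each row and column. This covers the standard formulations of the bounded-occurrence versions of max $k$-SAT, max $k$-CSP, set cover, set packing, and triangle hitting.

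The proof recovers a graph that is hidden in the matrix. Away from a bounded number of small cuts, the program describes either node potentials or flows in a bidirected graph, with totally unimodular pieces attached along at most three nodes or edges.
\end{abstract}

\maketitle

\section{Introduction}
A matrix with integer entries is called totally $\Delta$-modular if none of its subdeterminants exceeds $\Delta$ in absolute value. Shevchenko~\cite{Shevchenko} conjectured that, for each fixed $\Delta$, the integer program
\[
    \max\{c^\intercal x : Ax\le b,\ x\in\Z^n\}
\]
can be solved in polynomial time whenever $A$ is totally $\Delta$-modular. Linear programming settles the case $\Delta=1$, and Artmann, Weismantel, and Zenklusen~\cite{AWZ} settled $\Delta=2$. The conjecture is not known for any larger value.

For arbitrary $\Delta$, the main results concern matrices that are described by a graph from the outset. Fiorini, Joret, Weltge, and Yuditsky~\cite{FJWY} proved the conjecture for matrices with at most two nonzeros per row, or at most two per column. Kober~\cite{Kober} extended the first case by a constant number of arbitrary rows and columns, and Aprile et al.~\cite{Aprile} treated transposed network matrices with such an extension. Recently, Fiorini, Gollin, Huynh, Keil, Kwon, Oum, Sharma, and Weltge~\cite{Source} confirmed the conjecture for the standard formulations of nine classical problems, using arguments tailored to each. They ask whether~\cite{FJWY} extends to a bounded number of nonzeros per row, and single out triangle hitting and $k$-CSPs with $k\ge3$ as open cases. With three nonzeros per row, a matrix can mix flow conservation constraints with constraints on potential differences, and it no longer comes with a graph.

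We prove the conjecture for all matrices with sparse rows and columns.

\begin{theorem}\label{thm:main}
For all constants $\Delta$ and $k$, integer programs can be solved in polynomial time if their coefficient matrix is totally $\Delta$-modular and has at most $k$ nonzeros in each row and each column.
\end{theorem}

Bounds on single variables need not be counted. To our knowledge, the theorem is new already for $\Delta=k=3$. It applies directly to the following problems, which are NP-hard without the assumption on subdeterminants.

\begin{corollary}
For all constants $\Delta$ and $k$, the weighted versions of the following problems can be solved in polynomial time on instances whose standard formulation is totally $\Delta$-modular:
\begin{itemize}
\item max $k$-SAT and Boolean max $k$-CSP, if every variable occurs in at most $k$ clauses
\item set cover, set packing, and set partitioning, if every set has at most $k$ elements and every element lies in at most $k$ sets
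\item hitting or packing the triangles of a graph of maximum degree at most $k$
\end{itemize}
\end{corollary}

Our proof relies on the bound for the columns. Shevchenko's conjecture itself, and the questions of~\cite{Source} for variables with many occurrences, remain open.

The idea is as follows. If no small cut simplifies the program, then almost every row and column lies in a totally unimodular submatrix that has the same small cuts around it as $A$. We call such a submatrix a chart. By Seymour's decomposition theorem~\cite{Seymour}, a chart is graphic or cographic up to small pieces, and we show that one of the two types can be used almost everywhere. The vertices of the resulting graphs do not depend on the chart, so the graphs can be glued. Their orientations need not agree, and we obtain a bidirected graph. The graphic case then reduces to~\cite{FJWY} and the cographic case to weighted matching.

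The five sections below carry out these steps and together prove Theorem~\ref{thm:main}.

\section{Small cuts}
Fix $\Delta$ and $k\ge3$, and let $A\in\Z^{I\times J}$ be as in Theorem~\ref{thm:main}. The members of $E=I\cup J$ are called \emph{elements}. For $i\in I$ let $a_i\in\Z^J$ be the $i$-th row, and for $j\in J$ let $a_j$ be the $j$-th unit vector. If the integer program has an optimal solution, then it has one within $\ell_\infty$-distance $|J|\Delta$ of any optimal solution of its linear relaxation~\cite{Cook}. If the relaxation is unbounded, we only have to decide feasibility. After a translation, it therefore suffices to solve
\begin{equation}\label{eq:ip}
    \min\{c^\intercal x : \ell_e\le a_e^\intercal x\le u_e\ \ \forall e\in E,\ x\in\Z^J\},
\end{equation}
where $\ell_e,u_e$ are integers of polynomially bounded absolute value.

Let $H$ be the bipartite graph on $E$ with an edge $ij$ whenever $A_{ij}\ne0$. For $S\subseteq E$, let $A[S]$ be the submatrix with rows and columns in $S$, let $N[S]$ consist of $S$ and its neighbors, and let $d(S)$ be the number of edges leaving $S$. Note that $d(N[S])\le k\,d(S)$. We call $S$ \emph{unimodular} if $A[S]$ is totally unimodular. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Subdeterminants multiply over anticomplete sets, so among any $t=\lfloor\log_2\Delta\rfloor+1$ pairwise anticomplete sets, one is unimodular.

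To \emph{split along} $S$ means to guess $x_j$ for every column $j$ that is an end of an edge leaving $S$. For each guess, \eqref{eq:ip} falls into two programs with matrices $A[S]$ and $A[E\setminus S]$. If $d(S)$ is bounded, there are polynomially many guesses.

A \emph{tangle of order $\theta$} in a graph is a family of vertex sets $S$ with $d(S)\le\theta$ that contains all singletons, contains a side of every cut with at most $\theta$ edges, and has no three members covering the graph. A set with $d(S)\le\theta$ that is covered by two members is itself a member. Hence subsets, unions, and neighborhoods of members are members as long as the cuts involved have at most $\theta$ edges. We use this without further mention.

Let $\rho=\rho(\Delta,k)$ be much larger than all constants chosen later, none of which depends on $\rho$. Adapting a notion from~\cite{FJWY}, we call $A$ \emph{resilient} if $H$ is connected and the unimodular sets $S$ with $d(S)\le\rho$ form a tangle of order $\rho$.

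\begin{lemma}
It suffices to prove Theorem~\ref{thm:main} for resilient matrices.
\end{lemma}
\begin{proof}
We use induction on $\Delta$ and may assume that $H$ is connected. In polynomial time, we can list the sets with $d(S)\le\rho$ and test which are unimodular~\cite[\S20]{SchrijverIP}. If three unimodular ones cover $E$, we split along them and use linear programming. If neither $S$ nor $\bar S=E\setminus S$ is unimodular, then $A[E\setminus N[S]]$ and $A[E\setminus N[\bar S]]$ are totally $\lfloor\Delta/2\rfloor$-modular. We split along these two sets, apply induction to them, and treat the remaining at most $2\rho$ elements by enumeration. If neither case occurs, then $A$ is resilient.
\end{proof}

From now on, $A$ is resilient. The members of its tangle are called \emph{small}, and \emph{$r$-small} if $d(S)\le r$. An \emph{$r$-patch at $p$} is a connected $r$-small set containing $p$. The next lemma uses nested minimum cuts, in the spirit of~\cite{MOR}.

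\begin{lemma}\label{lem:ball}
Every $r$-small set $S$ lies in a $k^{r+2}r$-small set $B$ such that
\begin{enumerate}
\item[(a)] $N[K]\subseteq B$ for every connected $r$-small set $K$ that meets $S$, and
\item[(b)] $d(B')\ge d(B)$ for every small set $B'\supseteq B$.
\end{enumerate}
If $S$ is connected, then $B$ can be chosen connected.
\end{lemma}
\begin{proof}
Let $B_{-1}=S$. For $j=0,\dots,r+1$, let $B_j$ be a small superset of $N[B_{j-1}]$ that minimizes $d$ and, subject to this, is maximal. If $K\not\subseteq B_j$ is $r$-small, then $d(K\cup B_j)>d(B_j)$, so submodularity gives $d(K\cap B_j)<d(K)$. Suppose that a set $K$ as in (a) is not contained in $B_r$. Since $K$ is connected, $K\cap B_j\not\subseteq B_{j-1}$ for all $j\le r$. Hence $d(K)>d(K\cap B_r)>\dots>d(K\cap B_0)$, contradicting $d(K)\le r$. Thus $B=B_{r+1}$ works. If $S$ is connected, the component of $B_{r+1}$ containing $S$ inherits both properties.
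\end{proof}

\section{Charts}
Let $q$ be a large constant depending only on $k$. A \emph{chart} is a connected set $S\subseteq E$ together with a tangle of order $q$ in $H[S]$, whose members we call \emph{light}. It is a chart \emph{for} $p\in S$ if the connected light sets containing $p$ are exactly the $q$-patches at $p$, and $S$ contains the neighborhoods of these patches. Our aim is to find many anticomplete charts, since one of them must be unimodular.

We need two facts from graph minor theory. A \emph{separation} of a graph is a pair $(X,Y)$ of sets that cover its vertices, with no edge between $X\setminus Y$ and $Y\setminus X$. Its order is $|X\cap Y|$. A \emph{vertex tangle} of order $\theta$ selects one side of each separation of order less than $\theta$ so that no three selected sides cover all vertices. Define the rank of a vertex set as the least order of a separation whose selected side contains it, or $\theta$ if there is none. First, this is the rank function of a matroid~\cite[\S12]{GM10}. Second, if $\theta$ is large in terms of $g$, then for each independent set $Z$ with $|Z|\le g$ there is a $(g\times g)$-grid minor \emph{rooted} at $Z$, that is, with the vertices of $Z$ in distinct branch sets of the first row~\cite{MSW}. For fixed $g$, it can be found in polynomial time~\cite{GM13}.

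The following lemma is a rooted version of an argument of Korhonen~\cite{Korhonen}. Set $\sigma=k(k^2+1)$ and $\tau=\sigma^{k^5}$.

\begin{lemma}\label{lem:sparsify}
Let $G$ be a bipartite graph of maximum degree at most $k$. Let $Z_1,\dots,Z_b$ be disjoint sets of size $\tau$, whose members are pairwise nonadjacent leaves, called terminals. Suppose that $G$ has a vertex tangle, of large order in terms of $g\ge b$, in which the selected side of each separation of order $o$ contains at most $ko$ terminals. Then some induced subgraph of $G$ has no two adjacent vertices of degree at least three and has a $(g\times g)$-grid minor rooted at one terminal from each $Z_i$.
\end{lemma}
\begin{proof}
Color the nonterminals with $k^5$ colors so that vertices of equal color have distance at least five. We treat one color at a time. Each step passes to an induced subgraph and divides all $|Z_i|$ by $\sigma$.

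For each vertex $v$ of the current color, contract the set of nonterminals at distance at most two from $v$. A separation of order $o$ of the contracted graph comes from one of order at most $(k^2+1)o$. So the contracted graph inherits a vertex tangle of large order, in which every set $Z$ of terminals has rank at least $|Z|/\sigma$. Divide each $Z_i$ into sets of size $\sigma$. By Rado's theorem, these sets have an independent transversal. We keep only these terminals and obtain a large grid minor rooted at them. View the terminals as leaves attached to the first row, and delete every second horizontal edge in a brick pattern. The resulting graph has maximum degree three, so the contracted graph contains a subdivision $W$ of it with the same terminals. The graph $W$ still has a large rooted grid minor.

Delete all vertices outside $W$. Replace each contracted vertex of $W$ by a minimal connected induced subgraph $R$ of its contracted set that contains the ends of its at most three edges in $W$. With these edges attached as pendant edges, $R$ is a path or a subdivided claw. Indeed, take a shortest path $P$ between two pendant vertices, and a shortest path from the third to a vertex $u$ with a neighbor on $P$. Two neighbors of $u$ on $P$ would be nonadjacent, and the vertices between them could be deleted.

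Consequently, in the induced subgraph of $G$ that remains, at most one vertex among $v$ and its neighbors has degree at least three. This persists in later steps. The subgraph has a large rooted grid minor. For each separation of low order $o$, select the side opposite to the rows and columns that avoid the separator. This side contains at most $o$ terminals, so we can continue with the next color.
\end{proof}

\begin{lemma}\label{lem:charts}
There is a constant $\gamma$ with the following property. If neither $P\subseteq E$ nor $P'\subseteq E$ lies in a $\gamma$-small set, then we can find in polynomial time a unimodular chart that is a chart both for some $p\in P$ and for some $p'\in P'$.
\end{lemma}
\begin{proof}
Let $q'=q+2q(k+1)\tau$ and $m=k^{q'+2}q'$. The \emph{ball} of an element $p$ is the connected set $B$ given by Lemma~\ref{lem:ball} for $S=\{p\}$ and $r=q'$. The edges leaving $B$ are its \emph{exits}. There are at most $m$ exits, and more than $q'$, since otherwise $N[B]\subseteq B$. Partition $B$ into connected \emph{clusters}, each with between $\tau$ and $(k+1)\tau$ exits. To do so, repeatedly remove from a rooted spanning tree a lowest subtree with at least $\tau$ exits, and add the final remainder to the last subtree.

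Let $n_0$ be a large constant. Choose $n_0$ elements from each of $P$ and $P'$ such that no $2n_0m$-patch contains two of them. If $\gamma$ is large, this can be done greedily by Lemma~\ref{lem:ball}(a). Their balls are pairwise anticomplete. Let $U$ be their union. No small set $U'\supseteq U$ has $d(U')<d(U)$. Otherwise, each component of $U'$ would contain at most one ball, contradicting Lemma~\ref{lem:ball}(b).

Choose $\tau$ exits of each cluster, and form $G$ from $H-U$ by attaching, for each chosen exit, a new terminal to its outer end. For a separation of $G$ of bounded order $o$, select the side $X$ for which $X\cap E$ is small. This gives a vertex tangle whose order tends to infinity with $\rho$. If $X$ contains $z$ terminals, then
\[
    d(U)\le d(U\cup(X\cap E))\le d(U)-z+ko,
\]
so $z\le ko$. Lemma~\ref{lem:sparsify} yields an induced subgraph $G^*$ with a large grid minor rooted at one terminal per cluster. These terminals are ordered by the first row.

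There is a point in this order such that half of the balls of one kind ($P$ or $P'$) have their first terminal before it, and half of the balls of the other kind have their first terminal after it. Pair up these balls in nested fashion, numbering the pairs from the inside. List the terminals of the $i$-th pair as $y_i^1,y_i^2,\dots$, ball by ball and each in order. By Ramsey's theorem, we may pass to a long subsequence in which balls of the same kind have equally many terminals, and the order of $y_i^a$ and $y_j^b$ depends only on $a$, $b$, and the order of $i$ and $j$. Each sequence $(y_i^a)_i$ is then monotone. Two such sequences either occupy disjoint intervals or are interleaved according to their indices. Being interleaved is an equivalence relation.

Divide the pairs into $t(4m(2q+1)+1)$ \emph{groups} of $2q+1$ consecutive pairs. The terminals belonging to one group and one equivalence class span an interval, and all these intervals are disjoint. Each group has two special intervals, containing the first terminals of its balls. These pairs of intervals are nested.

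For each nonspecial interval, take the first $q+1$ grid rows within the interval and the columns of its terminals down to row $q+1$. For the special intervals of the $i$-th group, take the columns of their terminals down to row $(i+1)(q+1)$, together with the last $q+1$ of these rows between the outermost columns. We obtain pairwise disjoint subgraphs of $G^*$, called \emph{combs}. In each comb, every column meets every row.

Repeatedly delete nonterminals of degree at most one from the combs. Now no edge joins two combs, as both of its ends would have degree at least three in $G^*$. Identify each terminal with the inner end of its exit, and let the set $S$ of a group consist of its balls and combs. This set is connected. Edges between the sets of different groups are exits, and each group has at most $2m(2q+1)$ exits. By Tur\'an's theorem, $t$ of the sets are pairwise anticomplete. Hence one of them, say $S$, is unimodular.

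Consider a cut of $H[S]$ with at most $q$ edges. It extends to the deleted comb vertices without cutting further comb edges. Each comb has an uncut row, and all its uncut columns lie on the side of this row. Two combs attached to balls of the same kind have the same side, because one of the $2q+1$ balls is uncut together with its columns in both combs. The special comb is attached to both kinds. So one side of the cut contains all but at most $q$ terminals. Call the other side light. As $S$ has more than $3q$ terminals, this defines a tangle of order $q$.

Let $B\subseteq S$ be the ball of a chosen element $p$. A $q$-patch $K$ at $p$ satisfies $N[K]\subseteq B$, so it contains no terminal and is light. Conversely, let $K\ni p$ be connected and light. It cuts at most $q$ clusters and contains at most $q$ clusters, so $d(K\cap B)\le q'$. The component $K'$ of $K\cap B$ containing $p$ is thus a $q'$-patch. Hence $N[K']\subseteq B$, which gives $K=K'$ and $d(K)\le q$. So $S$ is a chart for $p$.

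Every choice above is among polynomially many options or asks for a rooted minor of bounded size, so the construction takes polynomial time.
\end{proof}

\section{Pieces}
We now remove the parts of the matrix that are attached by $2$-sums and $3$-sums. We use matroid terminology as in~\cite{Oxley} and write $\spn X$ for the rational span of a family $X$ of vectors. A family is \emph{unimodular} if all its bases generate the same lattice. This holds for the vectors $a_e$ of a totally unimodular matrix and is preserved by deletion and contraction.

Let $(X,Y)$ be a partition of a family of vectors, and let $W=\spn X\cap\spn Y$. A \emph{complement} is an independent set $C\subseteq X$ with $\spn X=\spn C\oplus W$. It defines a projection of $\spn X$ onto $W$. If $\dim W=2$, we call $C$ \emph{triangular} if three members of $X$ have pairwise independent projections. For $Z\subseteq X$, let $\kappa(Z)$ be the minimum of $\dim(\spn{X'}\cap\spn{Y'})$ over all partitions $(X',Y')$ with $Z\subseteq X'\subseteq X$.

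\begin{lemma}\label{lem:triangle}
Let $\dim W=2$. If a triangular complement exists, one can be found in polynomial time. It exists whenever $|X|\ge4$ and the matroid is regular and $3$-connected.
\end{lemma}
\begin{proof}
Suppose that $Z\subseteq X$ is a circuit with $\kappa(Z)=2$. By Tutte's linking theorem, in the form of~\cite{GGW} (see~\cite[\S8.5]{Oxley}), there is a minor on $Z\cup Y$ with unchanged restrictions to $Z$ and to $Y$, in which their spans meet in dimension two. It can be found by matroid intersection. Contract members of $Z$ outside the span of $Y$ until $Z$ has rank two. What remains of $Z$ is a triangle in $W$. Extending the contracted set to a complement gives a triangular one.

Conversely, if $C$ is triangular with witnesses $e,f,g$, then a circuit in $C\cup\{e,f,g\}$ contains $e$ and $f$, and $\kappa(\{e,f\})=2$. So it suffices to try one circuit in $X$ through each pair of elements.

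Finally, let the matroid be regular and $3$-connected. An independent set $X$ with $|X|\ge4$ would give a four-point line in the dual. So $X$ contains a circuit $Z$, and $\kappa(Z)=2$ by $3$-connectivity.
\end{proof}

The following definitions and Lemma~\ref{lem:ports} are stated for $A$ and its small sets. They apply equally to $A[S]$ and its light sets if $S$ is a unimodular chart. We identify $e$ with $a_e$. For $K\subseteq E$, the space $W(K)=\spn K\cap\spn{E\setminus K}$ is the direct sum of the row spaces of the submatrices $A_{I\cap K,J\setminus K}$ and $A_{I\setminus K,J\cap K}$. Hence it depends only on $A[N[K]]$, and
\[
    \dim W(K)\le d(K)\le k^2\dim W(K).
\]
A small set $K$ is a \emph{piece} if $\dim W(K)=1$, or if $\dim W(K)=2$ and $K$ has a triangular complement. We fix a complement $C_K$, triangular in the second case. The nonzero projections of the elements of $K$, up to sign, are its \emph{ports}.

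\begin{lemma}\label{lem:ports}
A piece $K$ has one port, or three ports that can be signed to sum to zero. Ports are primitive integer vectors supported on $N[K]$. Each $a_e$ with $e\in K$ differs from its projection by a $\{0,\pm1\}$-combination of $C_K$. Moreover, $N[K]$ is connected and $d(N[K])\le2k^3$.
\end{lemma}
\begin{proof}
We have $d(N[K])\le2k^3$, so $A[N[K]]$ is totally unimodular. In this matrix, $C_K$ and a basis of $N[K]\setminus K$ form a lattice basis in which all elements have coordinates $0,\pm1$. The projections form a unimodular family of rank one or two, and each port extends $C_K$ to part of a lattice basis. This gives the statements about ports.

If $N[K]$ is disconnected, then $K=K_1\cup K_2$ for nonempty sets with disjoint neighborhoods. Then $W(K)=W(K_1)\oplus W(K_2)$, both summands are lines, and $C_K\cap K_i$ is a complement for $K_i$. So all projections lie on these two lines, a contradiction.
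\end{proof}

A partition into pieces is \emph{coarsest} if no union of two or more parts is a piece. Singletons are pieces, and by Lemma~\ref{lem:triangle} any partition into pieces can be made coarsest in polynomial time by merging parts. Let $Q$ be the set of all ports of a partition into pieces, with a sign fixed for each. Since $\spn{C_K}$ meets the span of the other parts and of all ports only in zero, we have
\begin{equation}\label{eq:sum}
    \Z^J=\Z Q\oplus\bigoplus_K\Z C_K .
\end{equation}
In particular, for a union $F$ of parts, $W(F)$ is the intersection of the span of the ports of parts in $F$ with the span of the ports of the other parts. The matroid on $Q$ is the \emph{core}. It arises by contracting all $C_K$ and simplifying.

\begin{lemma}\label{lem:core}
Let $M$ be the core of a coarsest partition of a unimodular chart.
\begin{enumerate}
\item[(a)] $M$ is $3$-connected, has more than ten elements, and is graphic or cographic.
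\item[(b)] If $T$ is the set of ports of a part and $|T|=3$, then $M/T$ is connected.
\item[(c)] The elements and ports of any one part together form a unimodular family.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $|Q|\le10$, every union $F$ of parts has $d(F)\le10k^2$. By induction all these unions are light, which is impossible.

Let $(Q_1,Q_2)$ be a partition of $Q$ such that $W=\spn{Q_1}\cap\spn{Q_2}$ has dimension at most two. Assign each part to a side that spans its ports. This gives a partition $(F_1,F_2)$ of the chart with $W(F_1)\subseteq W$, and we may assume that $F_1$ is light. If $\dim W\le1$, then $F_1$ is empty or a piece, hence at most one part. Thus $Q_1\subseteq W$ and $|Q_1|\le\dim W$. So $M$ is $3$-connected.

Suppose that $\dim W=2$ and both sides have rank at least four. The set $X=Q_1\setminus\spn{Q_2}$ has at least two elements, all of them ports of parts in $F_1$. By $3$-connectivity it spans $W$, so $\spn X=\spn{Q_1}$ and $|X|\ge4$. The same holds on the other side, so $W(F_1)=W$. By Lemma~\ref{lem:triangle}, $X$ has a triangular complement. Together with the sets $C_K$ for $K\subseteq F_1$, it yields one for $F_1$. So $F_1$ is a piece consisting of several parts, a contradiction.

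By Seymour's theorem~\cite{Seymour} (see~\cite[\S13]{Oxley}), a $3$-connected regular matroid with more than ten elements is graphic, cographic, or has an $R_{12}$-minor. In the last case, the $3$-separation of $R_{12}$ into two sets of rank four extends to a $3$-separation of the whole matroid. We have just excluded this.

(b) Let $K$ be the part, and suppose that $M/T$ is a direct sum with nonempty sides $Q_1,Q_2$. Assign each other part to an index $i$ such that $Q_i\cup T$ spans its ports. This gives nonempty sets $F_1,F_2$ with $W(F_i\cup K)\subseteq W(K)$. One of the sets $F_i\cup K$ is light. It is a piece, since in dimension two we can extend $C_K$ to a complement. This is a contradiction.

(c) Let $T$ be the set of ports of $K$. By (a), $Q\setminus T$ spans $T$. Choose a complement for $Q\setminus T$, triangular if $|T|=3$. Contract it and all $C_{K'}$ with $K'\ne K$. This leaves $K$ unchanged and turns $|T|$ other elements into pairwise independent nonzero vectors of $W(K)$. These are the ports up to sign, because the family remains unimodular when we also contract $C_K$.
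\end{proof}

\section{Stars}
Fix a coarsest partition $\cP$ of $E$, with set of ports $Q$. For a unimodular chart $S$, start with the light parts $K\in\cP$ that satisfy $N[K]\subseteq S$ and the remaining singletons. Merge parts to obtain a coarsest partition $\cP_S$, keeping the complements of unmerged parts.

Initially, let $P=P'=E$. While neither set lies in a $\gamma$-small set, apply Lemma~\ref{lem:charts}. If the core of the resulting chart is graphic, remove $p$ from $P$. Otherwise it is cographic, and we remove $p'$ from $P'$. We end with a $\gamma$-small set $D$ and a unimodular chart for every element outside $D$, such that all their cores are graphic or all are cographic. We call the elements outside $D$ \emph{good}. A part is good if it contains a good element.

The \emph{value lattice} of $\cP$ is $\{(w^\intercal x)_{w\in Q}:x\in\Z^J\}$, and its \emph{relation lattice} is $\{y\in\Z^Q:\sum_w y_ww=0\}$. Let $\Lambda$ be the value lattice in the graphic case and the relation lattice in the cographic case. Define $\Lambda_S$ from $\cP_S$ in the same way.

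For the chart $S$ of a good element, the core or its dual is the cycle matroid of a simple $3$-connected graph $G_S$, whose edges are the ports. Totally unimodular representations are unique up to signs~\cite[\S10.1]{Oxley}. So we can orient $G_S$ such that $\Lambda_S$ is generated by the rows of its vertex-edge incidence matrix. We call these rows, and their negatives, \emph{stars}. Recall that a minimal cut of a $3$-connected graph is the support of a star if and only if its deletion leaves a connected matroid. We use this to show that different charts have the same stars where they overlap.

In this section, $O(\cdot)$ hides factors depending only on $k$. We choose $q$ so large that all $O(1)$-patches below are $q/2$-patches. For a patch $B$, let $B^+$ be the union of the sets $N[K]$ over all $K\in\cP$ that meet $B$. As these sets are connected and each element lies in at most $k+1$ of them, at most $(k+1)d(B)$ of them are not contained in $B$. So $B^+$ is an $O(d(B))$-patch. Let $Q(B)$ be the set of ports of the parts meeting $B$. These ports are supported on $B^+$.

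\begin{lemma}\label{lem:agree}
Let $S$ be a unimodular chart for $p$ and let $B$ be an $O(1)$-patch at $p$. Then $\cP$ and $\cP_S$ have the same parts meeting $B$. Their value lattices contain the same vectors supported on $Q(B)$, and so do their relation lattices.
\end{lemma}
\begin{proof}
Let $K'\in\cP_S$ meet $B$. The union of $B$ and the neighborhood of $K'$ in $H[S]$ is connected and light, hence a patch at $p$. So $N[K']\subseteq S$, and $K'$ is a piece of $A$. If $K\in\cP$ meets $K'$, then adding $N[K]$ still gives a $q$-patch. Thus $K$ was an initial part in the construction of $\cP_S$, and $K\subseteq K'$. Since $\cP$ is coarsest, $K'\in\cP$.

The claim on relations is now clear. By~\eqref{eq:sum}, a value vector supported on $Q(B)$, for either partition, comes from a point $x$ orthogonal to all complements. Then $x_j\neq0$ only if the part of $j$ has a port in $Q(B)$, so $x$ is supported on $B^{+++}$. A part with a port not orthogonal to $x$ therefore meets $N[B^{+++}]$ and belongs to both partitions. So $x$ gives the same value vector for both.
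\end{proof}

\begin{lemma}\label{lem:component}
Let $S$ be the chart of a good element $p$, let $B$ be an $O(1)$-patch at $p$, and let $X\subseteq Q(B)$. There is an $O(1)$-patch $B'\supseteq B$ such that all but one of the components of the matroid $M(G_S)\setminus X$ lie in $Q(B')$.
\end{lemma}
\begin{proof}
Let $M$ be the core. The components in question are those of $M\setminus X$ or of $M/X$. Call a part of $\cP_S$ \emph{far} if it misses $B^{++}$. The ports of far parts are supported outside $B^+$, so their span meets $\spn X$ only in zero. Hence the ports of each far part lie in a single component. Group the far parts accordingly into sets $F_1,F_2,\dots$. By~\eqref{eq:sum}, the spaces $\spn{F_1},\spn{F_2},\dots$ are independent. A row outside $B^{+++}$ forms a circuit with its neighbors in $H[S]$, and all of these lie in far parts. So they lie in one set $F_a$. Therefore, each component of $H[S]-B^{+++}$ lies in one set $F_a$.

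Some component of $H[S]-B^{+++}$ is not light. Its complement $B'$ in $S$ is connected and light, so it is a patch with $d(B')\le d(B^{+++})$. All parts that miss $B'$ lie in the same $F_a$, as required.
\end{proof}

For a column $j$, let $g^j=(w_j)_{w\in Q}$. These vectors generate the value lattice. For a row $i$, let $g^i$ be the relation obtained from $a_i-\sum_jA_{ij}a_j=0$ by replacing each vector by its projection. In both cases, $g^p$ is supported on $Q(N[p])$.

A \emph{local star at} a good element $p$ is a star of its chart that is supported on $Q(B)$ for some $r$-patch $B$ at $p$. Here $r=O(1)$ is the constant that arises in the proof of (a) below. By Lemma~\ref{lem:agree}, local stars belong to $\Lambda$.

\begin{lemma}\label{lem:stars}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p$ be a good column in the graphic case, or a good row in the cographic case. Then $g^p$ is an integer combination of local stars at $p$.
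\item[(b)] Let $K\in\cP$ contain a good element $p'$ with chart $S'$. Then every local star that is nonzero on a port of $K$ is a star of $G_{S'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S$ be the chart of $p$. By Lemma~\ref{lem:agree}, $g^p\in\Lambda_S$, so $g^p$ is the vector of differences of an integer potential on $G_S$. Apply Lemma~\ref{lem:component} with $B=N[p]$ and with $X$ the support of $g^p$, and let $r$ be the resulting bound on $d(B')$. The potential is constant on the vertices of the exceptional component, and we may assume that it is zero there. The stars of all other vertices are supported on $Q(B')$.

(b) Let $g$ be such a star, local at $p$ with chart $S$ and patch $B$, and let $X$ be its support. As $K$ has a port in $Q(B)$, the set $B^{+++}$ is a patch at both $p$ and $p'$. By Lemma~\ref{lem:agree}, $g$ is a vector of minimal support in $\Lambda_{S'}$. It remains to show that $M(G_{S'})\setminus X$ is connected.

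If not, Lemma~\ref{lem:component} gives a component $Y$ with $X\cup Y\subseteq Q(B')$, where $B'$ is an $O(1)$-patch at both $p$ and $p'$. By Lemma~\ref{lem:agree}, the matroids $M(G_S)$ and $M(G_{S'})$ have the same rank and the same dual rank on all subsets of $X\cup Y$. These ranks determine whether $Y$ is a separator after deleting $X$. Hence $Y$ is a separator of the connected matroid $M(G_S)\setminus X$, and so $X\cup Y$ is the whole edge set of $G_S$. By the same ranks, $X\cup Y$ is then a separator of $M(G_{S'})$, hence its whole ground set. This contradicts the choice of $Y$.
\end{proof}

Thus, up to sign, each port of a good part lies in the support of at most two local stars. The local stars are the nodes of the bidirected graph announced in the introduction.

\section{The reduced program}
By Lemma~\ref{lem:ball}, there is a small set $D'\supseteq D$ with $d(D')$ bounded such that all $q$-patches at elements outside $D'$ consist of good elements. Split along $N[D']$ and solve the inner program, which is totally unimodular. This gives polynomially many assignments to the variables in $N[D']$. Each satisfies the rows in $D'$, and if \eqref{eq:ip} is feasible, one extends to an optimal solution. We try them all. After a translation, we may assume that $\ell_e=u_e=0$ for all rows in $D'$ and all columns in $N[D']$. Every feasible point is then orthogonal to all elements and ports of parts that are not good.

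Set $c_i=0$ for rows $i$, and let $\varphi_e(z)=c_ez+\Omega\operatorname{dist}(z,[\ell_e,u_e])$. We choose $\Omega$, of polynomial encoding length, so large that any $z\in\Z^E$ violating a bound has greater cost $\sum_e\varphi_e(z_e)$ than any $z$ satisfying all bounds. For a part $K$, suppose that we are given values $z_e$ for $e\in C_K$ and values $\xi_w$ for its ports, satisfying the relation among them if there are three. By Lemma~\ref{lem:ports}, these determine $z_e$ for all $e\in K$. Let $f_K(\xi)$ be the minimum of $\sum_{e\in K}\varphi_e(z_e)$ over all real choices of the values on $C_K$. The conditions $\xi_w\in\Z$ cut the domain of $f_K$ into unit intervals or triangles, called \emph{cells}.

\begin{lemma}\label{lem:convex}
If $K$ is good, then $f_K$ is convex and is affine on each cell. For integer $\xi$, the minimum is attained at an integer point, which can be found in polynomial time.
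\end{lemma}
\begin{proof}
Convexity is clear. Take a minimizer for $\xi$, and allow the value of each element and port to vary between its floor and its ceiling. By Lemmas~\ref{lem:core}(c) and~\ref{lem:agree}, this defines an integral polytope, and the cost is affine on it. So the minimizer is a convex combination of integer points, of the same average cost, whose port values are vertices of the smallest face of a cell containing $\xi$. Both claims follow.
\end{proof}

\subsection{Graphic cores}
Let $V$ be the set of local stars, up to sign, used in Lemma~\ref{lem:stars}(a) for the columns outside $D'$. If a port of a part $K$ lies in the support of one of them, then all of $N[K]$ is good, by the choice of $D'$. For $\pi\in\mathbb R^V$, define
\[
    \Phi(\pi)=\sum_{K\text{ good}}f_K\Bigl(\sum_{v\in V}\pi_vv\Bigr).
\]
The value vector of each feasible $x$ equals $\sum_v\pi_vv$ for an integer $\pi$ in a box that we can compute, and then $\Phi(\pi)\le c^\intercal x$. Conversely, by~\eqref{eq:sum} and Lemma~\ref{lem:convex}, every integer $\pi$ yields a point of $\Z^J$ of cost $\Phi(\pi)$. So it suffices to minimize $\Phi$ over the integer points of this box.

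By Lemma~\ref{lem:stars}(b), each term of $\Phi$ has the form
\[
    h(y)=f_K(y_1-y_2)\qquad\text{or}\qquad h(y)=f_K(y_2-y_3,\ y_3-y_1,\ y_1-y_2),
\]
where each $y_i$ is $0$ or $\pm\pi_v$, with distinct $v$ for distinct $i$. The function $h$ is invariant under adding multiples of $\one$. By Lemma~\ref{lem:convex}, it is convex and satisfies
\begin{equation}\label{eq:lovasz}
    h(y)=\int_0^1h(\lfloor y+\lambda\one\rfloor)\,d\lambda .
\end{equation}
Applying this at the centers of unit squares shows that $h$ is submodular on integer points. The next lemma is a persistency property of the kind known for stable sets and for Hirai's L-extendable functions~\cite{Hirai}.

\begin{lemma}\label{lem:persist}
A half-integral minimizer $\pi^*$ of $\Phi$ over the real box can be found in polynomial time. Some integer minimizer $\pi$ satisfies $\|\pi-\pi^*\|_\infty\le1/2$.
\end{lemma}
\begin{proof}
Compute any real minimizer by linear programming, and let its coordinates and port values vary between their floors and ceilings. On this polytope $\Phi$ is affine. Its vertices are half-integral, since each constraint has at most two nonzeros, equal to $\pm1$. Let $\pi^*$ be an optimal vertex.

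Let $\pi$ be an integer minimizer closest to $\pi^*$ in the $\ell_1$-norm, and suppose that $\delta=\|\pi-\pi^*\|_\infty\ge1$. Let $s_v$ be the sign of $\pi_v-\pi^*_v$ if $|\pi_v-\pi_v^*|=\delta$, and $s_v=0$ otherwise. Consider a term $h$, with arguments $y$ at $\pi$ and $y^*$ at $\pi^*$. The direction $s$ becomes $\one_X-\one_Y$, where $X$ and $Y$ are the sets on which $y-y^*$ equals $\delta$ and $-\delta$. Let $u=\lceil y^*+\delta\one\rceil-\one$. Then $u=y-\one$ on $X$ and $u\ge y$ elsewhere. By submodularity and~\eqref{eq:lovasz},
\[
    h(y-\one_X)-h(y)\le h(u)-h(u+\one_X)=-h'(y^*;\one_X),
\]
where $h'$ is the directional derivative. Symmetrically, $h(y-\one_X+\one_Y)-h(y-\one_X)\le-h'(y^*;-\one_Y)$. Since $h'(y^*;\cdot)$ is subadditive, summing over all terms gives $\Phi(\pi-s)-\Phi(\pi)\le-\Phi'(\pi^*;s)\le0$. This contradicts the choice of $\pi$.
\end{proof}

We are left with one Boolean variable for each fractional coordinate of $\pi^*$, and each term is a submodular function of at most three literals. We linearize these as in~\cite{BM}. Write such a function as a multilinear polynomial with cubic coefficient $\alpha$ and quadratic coefficients $\beta_{ij}$. Submodularity means $\beta_{ij}\le0$ and $\beta_{ij}+\alpha\le0$. After complementing all three literals if $\alpha>0$, all nonlinear monomials have nonpositive coefficients. Replace each of them by a new $0/1$-variable that is at most each of its literals. We obtain an equivalent integer program with at most two nonzeros per row.

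\begin{lemma}
The coefficient matrix of this program is totally $\Delta$-modular.
\end{lemma}
\begin{proof}
Expanding along rows and columns with a single nonzero reduces a nonsingular square submatrix to some number $\nu$ of disjoint cycles, each of determinant $\pm2$. We must show that $2^\nu\le\Delta$. Each cycle alternates between stars and new variables. Eliminating a new variable leaves the difference of two literals of one term, which up to sign and a constant is the value of a port. So we obtain a set $X$ of ports and equally many stars whose restrictions to $X$ generate a lattice $L$ of index $2^\nu$ in $\Z^X$. Each port in $X$ lies in two of these stars, so all other local stars vanish on $X$.

Every column $j$ for which $g^j$ is nonzero on $X$ is good. By Lemma~\ref{lem:stars}(a), the projection of the value lattice to $X$ therefore equals $L$. By~\eqref{eq:sum}, the vectors in $X$ and in all $C_K$ are the rows of a matrix of full row rank whose maximal minors have greatest common divisor $2^\nu$. Unimodular row operations replace each port by a vector $a_e$. The maximal minors are then subdeterminants of $A$ up to sign, so $2^\nu\le\Delta$.
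\end{proof}

By~\cite[Theorem~1]{FJWY}, totally $\Delta$-modular integer programs with at most two nonzeros per row can be solved in polynomial time. This completes the graphic case.

\subsection{Cographic cores}
If a good part has three ports, the relation among them is a local star by Lemma~\ref{lem:core}(b). No two parts have the same three ports, as their union would be a piece. Let $V$ consist, up to sign, of these relations and of the local stars used in Lemma~\ref{lem:stars}(a) for the rows outside $D'$. By Lemma~\ref{lem:ports}, there is a polynomially bounded integer $R$ with $|w^\intercal x|\le R$ for all ports $w$ and all feasible $x$. Consider the program
\begin{equation}\label{eq:flow}
\begin{aligned}
    \min\ &\sum_{K\text{ good}}f_K(\xi)\\
    \text{s.\,t.}\ &v^\intercal\xi=0&&\qquad\forall v\in V\\
    &\xi_w=0&&\qquad\text{for all ports $w$ of parts that are not good}\\
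    &\xi\in\Z^Q\cap[-R,R]^Q.
\end{aligned}
\end{equation}
Each feasible $x$ gives a solution of cost at most $c^\intercal x$. Conversely, a solution $\xi$ yields $z\in\Z^E$ of the same cost, by Lemma~\ref{lem:convex}, where we set $z=0$ on parts that are not good. For each row $i\notin D'$, \eqref{eq:sum} gives $z_i-\sum_jA_{ij}z_j=(g^i)^\intercal\xi=0$. If $z$ satisfies all bounds, this expression also vanishes for $i\in D'$, so $(z_j)_{j\in J}$ is feasible. Hence it suffices to solve~\eqref{eq:flow}.

By Lemma~\ref{lem:stars}(b), each variable occurs in at most two of the equations $v^\intercal\xi=0$, with coefficients $\pm1$. It remains to make the objective linear. For parts with three ports, we use a network inspired by the correspondence between arrays and discretely concave functions~\cite{DK}.

\begin{lemma}\label{lem:network}
Let $F\colon\mathbb R^2\to\mathbb R$ be convex and affine on each triangle cut out by the lines $x_1\in\Z$, $x_2\in\Z$, and $x_1+x_2\in\Z$. From its values on $\{0,\dots,n\}^2$ we can construct a network of size $O(n^2)$, with a source and two sinks, such that for all $x\in\{0,\dots,n\}^2$ the cheapest integer flow sending $x_1$ and $x_2$ units to the sinks has cost $F(x)-F(0)$.
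\end{lemma}
\begin{proof}
Set $\alpha(i,j)=F(i,j)-F(i-1,j)$ and $\beta(i,j)=F(i,j)-F(i,j-1)$, and let
\[
    m_{ij}=\alpha(i,j)-\alpha(i,j-1)=\beta(i,j)-\beta(i-1,j).
\]
Convexity across the three kinds of triangle edges gives
\begin{equation}\label{eq:rhombus}
    m_{ij}\ge0,\qquad\alpha(i-1,j)\le\alpha(i,j-1),\qquad\beta(i,j-1)\le\beta(i-1,j).
\end{equation}
Hence both $\alpha$ and $\beta$ grow by at least $m_{ij}$ in a step from $(i-1,j)$ or $(i,j-1)$ to $(i,j)$.

The network has a node for each $(i,j)\in\{1,\dots,n\}^2$. Arcs of cost zero and infinite capacity lead from the source to every node, and from $(i,j)$ to $(i+1,j)$ and $(i,j+1)$. The first unit through $(i,j)$ has cost $-m_{ij}$ and further units are free, which we model by splitting the node and using two parallel arcs. Arcs of capacity one lead from $(i,n)$ to the first sink at cost $\alpha(i,n)$, and from $(n,j)$ to the second sink at cost $\beta(n,j)$. By telescoping, the flow along the rows $1,\dots,x_1$ and the columns $1,\dots,x_2$ has cost $F(x)-F(0)$. We show that it is optimal.

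Subtracting a linear function from $F$ changes the cost of all flows with these demands equally, so we may assume that $x$ minimizes $F$. Let $u=\max\{0,\min\{\alpha,\beta\}\}$ and $\mu_{ij}=\min\{m_{ij},u(i,j)\}$. The sum of $\mu$ along a path is at most the value of $u$ at its last node. Decomposing a flow into paths, which have distinct last arcs, shows that its cost is at least
\[
    \sum_{i\le x_1}\min\{\alpha(i,n),0\}+\sum_{j\le x_2}\min\{\beta(n,j),0\}-\sum_{i,j}(m_{ij}-\mu_{ij}).
\]
Our flow attains this bound. At a node it does not use, we have $i>x_1$ and $j>x_2$, so $\alpha,\beta\ge m_{ij}$ and $\mu_{ij}=m_{ij}$. At a node it uses twice, $\alpha\le0$ and $\mu_{ij}=0$. For $i\le x_1$ and $j>x_2$, \eqref{eq:rhombus} gives $(\alpha-\beta)(i,j)\le(\alpha-\beta)(x_1,x_2+1)\le0$. So $u=\max\{0,\alpha\}$ on row $i$, and the sum of $\mu$ along this row is exactly $\max\{0,\alpha(i,n)\}$. The columns are symmetric.
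\end{proof}

Let $K$ be a good part with three ports, signed so that its equation reads $\xi_1+\xi_2+\xi_3=0$. Apply Lemma~\ref{lem:network} with $n=2R$ and $F(\xi_1+R,\xi_2+R)=f_K(\xi)$. Replace the equation and the term $f_K$ by the flow constraints and the cost of the network, with demands $\xi_1+R$ and $\xi_2+R$ and supply $2R-\xi_3$. Each variable still occurs in at most two equations. The remaining terms are convex functions of single ports. We linearize them by writing $\xi_w+R$ as a sum of $2R$ variables in $\{0,1\}$ with nondecreasing costs.

The result is an integer program of polynomial size with at most two nonzeros per column, all equal to $\pm1$. Edmonds and Johnson~\cite{EJ} showed that such programs reduce to weighted matching and can be solved in polynomial time (see~\cite[Theorem~36.1]{SchrijverCO}). This completes the cographic case and the proof of Theorem~\ref{thm:main}.

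\end{document}
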